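\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{Complex Tubes and Chen's Finite Type\\ Conjecture -- the Nearly Round Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Euclidean submanifold is of finite type if its position vector is a finite sum of eigenfunctions of its Laplacian. B.-Y. Chen conjectured that round spheres are the only closed hypersurfaces of finite type.

We prove the conjecture near the sphere, in every dimension and for every type. For all $n$ and $k$, the round sphere in $\R^{n+1}$ has a $C^1$ neighbourhood in which every closed hypersurface of type at most $k$ is a round sphere. No symmetry, algebraicity, curvature bound or restriction on the eigenvalues is assumed. In particular, a convex hypersurface of type at most $k$ which encloses a ball and lies in a slightly larger concentric ball is a round sphere.
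\end{abstract}

\section{Introduction}
Let $x:M^n\to\R^{n+1}$ be a smooth immersion of a closed connected manifold, and let $\Delta=\operatorname{div}\nabla$ be the Laplacian of the induced metric. The hypersurface is \textit{of type at most $k$} if
\begin{equation}\label{type}
x=x_0+x_1+\cdots+x_k,\qquad \Delta x_j=-\lambda_jx_j\quad (j=1,\dots,k),
\end{equation}
where $x_0$ is constant and the $\lambda_j$ are positive eigenvalues. Some of the $x_j$ may be zero. Chen, who introduced this notion \cite{ChenBook}, conjectured that such a hypersurface must be a round sphere; see \cite{Chen87,Chen91,Chen14}.

The conjecture is known for plane curves \cite{ChenBook}. In higher dimensions, the finite type members of many particular families have been determined, among them tubes \cite{Chen87}, ruled surfaces \cite{CDVV}, quadrics \cite{CDS} and cyclides of Dupin \cite{DDV}. Further cases are surveyed in \cite{Chen14}. In these families one can compute the iterated Laplacians of $x$ from the special form of the hypersurface. Chen's related conjecture on the equation $\Delta^2x=0$ has recently been proved for hypersurfaces (see \cite{FHY}) and, using complexification, for surfaces \cite{Wang}. Those results do not cover (\ref{type}).

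Here we treat hypersurfaces of no special form which are close to the sphere. We show that there is $\varepsilon=\varepsilon(n,k)>0$ such that
$$\{e^{u(z)}z:z\in S^n\}\text{ is of type at most }k,\quad |\nabla u|\le\varepsilon\qquad\Longrightarrow\qquad\text{it is a round sphere.}$$
This settles the local form of the conjecture. We do not prove the conjecture for hypersurfaces far from the sphere.

In Section \ref{background}, we describe tubes in the complexified sphere and the frames attached to their points, and we derive two algebraic consequences of the theorem on plane curves.

In Section \ref{main}, we prove the main theorem by continuing $u$ holomorphically to larger and larger tubes. Seen from a frame near the boundary of a tube, the hypersurface almost has an $(n-1)$-dimensional symmetry group. The resulting ordinary differential equations are overdetermined, and this prevents the gradient of $u$ from growing.

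In Section \ref{applications}, we apply the theorem to convex hypersurfaces and to deformations of the sphere.

\subsection{Motivating example}
The result cannot be obtained by linearization. Let $Y$ be a spherical harmonic of degree $l\ge3$ on $S^n$, with eigenvalue $\Lambda_l=l(l+n-1)$. For $x=(1+\epsilon Y)z$, the unit normal is $z-\epsilon\nabla Y+O(\epsilon^2)$ and the sum of the principal curvatures is $n+\epsilon(\Lambda_l-n)Y+O(\epsilon^2)$. Hence
$$(\Delta+n)x=\epsilon\big((2n-\Lambda_l)Yz+n\nabla Y\big)+O(\epsilon^2).$$
The components of $Yz$ and $\nabla Y$ are sums of harmonics of degrees $l\pm1$, so
$$(\Delta+\Lambda_{l-1})(\Delta+\Lambda_{l+1})(\Delta+n)x=O(\epsilon^2).$$
Thus the sphere has infinitesimal deformations of type at most three with arbitrarily large eigenvalues. We need a nonlinear obstruction which is uniform in the eigenvalues.

For a plane curve $(\xi(s),\eta(s))$ of finite type, parametrized by arc length, the obstruction is well known. The functions $\xi'+\ii\eta'$ and $\xi'-\ii\eta'$ are exponential polynomials whose product is $1$, so each is a single exponential. We will bring this argument to bear in all dimensions.

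\section{Complex tubes, frames and plane curves}\label{background}
Throughout, $n\ge2$ and $k\ge1$ are fixed. A dot denotes the complex bilinear scalar product and $|\cdot|$ the Hermitian norm. Constants $C$ depend only on $n$, $k$ and the orders of the derivatives being estimated.

\subsection{Tubes and frames}
Let $Q=\{z\in\C^{n+1}:z\cdot z=1\}$, with the holomorphic metric $g_0=\dd z\cdot\dd z$. For a real orthonormal basis $(a,b,e_1,\dots,e_{n-1})$, let $\rho(t)\in SO(n+1,\C)$ be the rotation through the complex angle $t$ in the $(a,b)$-plane, and set
$$\gamma(t)=\rho(t)a=\cos t\,a+\sin t\,b.$$
Every $z\in Q$ equals $\gamma(\ii\tau)$ for some such basis, where $\tau=\tau(z)\ge0$ is given by $|z|^2=\cosh2\tau$. The rotation $\rho(\ii\tau)$ serves as a moving frame at $z$: its inverse brings $z$ back to the real point $a$. Note that $\tau(\gamma(t))=|\operatorname{Im}t|$.

The \textit{tubes} $T_R=\{\tau<R\}$, for $R>0$, are the Grauert tubes of the sphere \cite{GS,LS}. They are connected and relatively compact, and have smooth boundary. We put $\ell=\min(1,R)$ and call $d=R-\tau(z)$ the \textit{depth} of $z\in T_R$. For $0<d\le\ell$,
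\begin{equation}\label{room}
\frac{\cosh2R}{\cosh2(R-d)}=\exp\int_{R-d}^R2\tanh2\sigma\,\dd\sigma\ \ge\ e^{d\tanh R}\ \ge\ 1+\tfrac34d\ell .
\end{equation}

Let $\mathcal B$ be the set of real skew matrices of size $n+1$ and operator norm at most $1$. A skew matrix acts on functions by $(EF)(z)=\dd F_z(Ez)$. Part (ii) of the next lemma is a form of the familiar gain in complex tangential directions \cite{Stein}.

\begin{lemma}\label{cauchy}
Let $F$ be holomorphic on $T_R$ with $|F|\le1$, let $z=\gamma(\ii\tau)$ have depth $d$, and let $E\in\mathcal B$. Then
\begin{enumerate}
\item[(i)] $|EF(z)|\le1/d$;
\item[(ii)] $|EF(z)|\le4/\sqrt{d\ell}$, if $d\le\ell$ and $a\cdot Eb=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Cauchy's estimate to $\zeta\mapsto F(e^{\zeta E}z)$. Real rotations preserve $\tau$, so to find a disc on which this function is defined it is enough to consider $\zeta=\ii\sigma$ with $\sigma$ real. The matrix $H=\ii E$ is Hermitian, and
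$$\bar z\cdot Hz=-(a\cdot Eb)\sinh2\tau .$$
Applying this identity along the orbit $e^{\sigma H}z$ gives $|\dd\tau/\dd\sigma|\le1$ wherever $\tau>0$. This proves (i).

In case (ii) we have $\bar z\cdot Hz=0$, so $|e^{\sigma H}z|^2\le(1+4\sigma^2)|z|^2$ for $|\sigma|\le\frac12$. By (\ref{room}), the orbit stays in $T_R$ for $|\sigma|\le\sqrt{d\ell}/4$.
\end{proof}

We will use the coordinates
$$\Psi(t,y)=r\,\gamma(t)+\sum_{j=1}^{n-1}y_je_j,\qquad r=\sqrt{1-y\cdot y},$$
which satisfy $\Psi(t_0+t,y)=\rho(t_0)\Psi(t,y)$. Define elements of $\mathcal B$ by
$$E_0z=(a\cdot z)b-(b\cdot z)a,\qquad E_jz=(a\cdot z)e_j-(e_j\cdot z)a.$$
In these coordinates,
\begin{equation}\label{fields}
E_0=\partial_t,\qquad E_j=r\cos t\,\partial_{y_j}+\frac{y_j\sin t}{r}\,\partial_t .
\end{equation}

\subsection{The equation in a frame}
The radial graph $x=e^{u}z$ has metric $g=e^{2u}(g_0+\dd u^2)$.

\begin{definition}
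A real function $u\in C^\infty(S^n)$ is \textit{admissible} if it vanishes somewhere, $|\nabla u|\le1$, and $x=e^uz$ satisfies (\ref{type}) with $x_0=0$.
\end{definition}

For admissible $u$ we have
\begin{equation}\label{pde}
P(\Delta_g)x=0,\qquad P(Z)=\prod_{j=1}^k(1+Z/\lambda_j).
\end{equation}
The metrics $g$ and $g_0$ are uniformly equivalent, so $\lambda_j\ge\lambda_*(n)>0$ by the Rayleigh principle.

The vector $\mathbf n=z-\nabla u$ is normal to the graph, and $\Delta_gx$ is a multiple of it. It follows that in any coordinates
\begin{equation}\label{principal}
\mathbf n\cdot P(\Delta_g)x=\frac{e^u}{\lambda_1\cdots\lambda_k}\,g^{i_1j_1}\cdots g^{i_kj_k}\,\partial_{i_1}\partial_{j_1}\cdots\partial_{i_k}\partial_{j_k}u+\cdots,
\end{equation}
where the omitted terms involve derivatives of $u$ of order less than $2k$. Smooth solutions of analytic elliptic equations are analytic \cite{Morrey}. Hence $u$ extends holomorphically to some tube.

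Fix a small constant $\delta=\delta(n)>0$. We say that $u$ is \textit{controlled on $T_R$} if it is admissible, extends holomorphically to $T_R$, and satisfies $|Eu|\le\delta$ on $T_R$ for all $E\in\mathcal B$. We then write
$$m(R')=\sup\{|Eu(z)|:E\in\mathcal B,\ z\in T_R,\ \tau(z)\le R'\},\qquad 0\le R'\le R.$$
In particular $m(0)=\sup_{S^n}|\nabla u|$.

The quantity $g_0(\dd u,\dd u)$ is the sum of the squares $(Eu)^2$ over the standard basis of skew matrices, so it is small. Thus $g$ is nondegenerate on $T_R$, and (\ref{pde}) holds there by the identity theorem.

The function $u(\gamma(t))$ is $2\pi$-periodic with derivative $E_0u$, and its mean over a horizontal period does not depend on $\operatorname{Im}t$. Therefore
\begin{equation}\label{ubound}
|u(\gamma(t))|\le\pi\,m(0)+\pi\sup_{\operatorname{Im}t'=\operatorname{Im}t}|E_0u(\gamma(t'))|\le2\pi\delta .
\end{equation}

Now let $U=u\circ\Psi$, $0<d\le\ell$ and $t_0=\ii(R-d)$. Since
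$$|\Psi(t,y)|^2\le(1+2|y|^2)\cosh(2\operatorname{Im}t),$$
(\ref{room}) shows that $\Psi$ maps the set $|t-t_0|\le d/2$, $|y|\le\sqrt{d\ell}/4$ into $T_R$. On this set, (\ref{fields}) gives $|U_t|\le\delta$ and $|U_{y_j}|\le2\delta$. We call a derivative \textit{mixed} if it has order at least two and includes a differentiation in $y$. Cauchy's estimates, applied to the first derivatives of $U$, give
\begin{equation}\label{jets}
d^{q-1}|\partial^qU(t_0,y)|\le
\begin{cases}
C\delta&\text{for every derivative of order }q\ge1,\\
C\sqrt{d/\ell}&\text{for every mixed derivative of order }q,
\end{cases}
\end{equation}
whenever $|y|\le\sqrt{d\ell}/8$. Also $d\,|U_{tt}(t_0,0)|\le2\delta$.

Finally we magnify the hypersurface in the frame $\rho(t_0)$. For a scale $\sigma>0$ and $\xi=(\xi_0,\xi')\in\C\times\C^{n-1}$, put $U_0=U(t_0,0)$ and
\begin{equation}\label{magnify}
V(\xi)=\frac{U(t_0+\sigma\xi_0,\sigma\xi')-U_0}{\sigma},\qquad
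X(\xi)=\frac{e^{\sigma V(\xi)}\Psi(\sigma\xi)-a}{\sigma}.
\end{equation}
Then
$$x=e^{U_0}\rho(t_0)(a+\sigma X),\qquad g=e^{2U_0}\sigma^2G,\qquad\text{where }G=\dd X\cdot\dd X.$$
As a function of $(\sigma,\xi,V)$, the map $X$ is holomorphic at $\sigma=0$, where it equals $Va+\xi_0b+\sum_j\xi_je_j$.

\subsection{The algebra of plane curves}
On $\C[\kappa_0,\kappa_1,\dots]$, let $D$ be the derivation with $D\kappa_i=\kappa_{i+1}$, and give $\kappa_i$ weight $i+1$. Set
$$Y_q^\pm=(D\pm\kappa_0)^q\,1.$$
This polynomial is homogeneous of weight $q$, and equals $\pm\kappa_{q-1}$ plus a polynomial in the preceding variables. If $\kappa=f'/f$ and $\kappa_i=\kappa^{(i)}$, then $(f^{\pm1})^{(q)}=f^{\pm1}Y_q^\pm$.

We use Hilbert's Nullstellensatz for countably many variables over $\C$ \cite{Lang}: a polynomial which vanishes at all complex zeros of an ideal has a power in that ideal. Functions which, together with their reciprocals, solve linear differential equations were studied more generally by Harris and Sibuya \cite{HS}.

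\begin{lemma}\label{algebra}
\begin{enumerate}
\item[(i)] Let $c_1,\dots,c_{k+1}$ be further variables with $Dc_j=0$, and let $F^\pm=\sum_jc_jY^\pm_{2j-1}$. There is $N=N(k)\ge2$ such that every $(c_j\kappa_1)^N$ lies in the ideal generated by the $D^iF^\pm$, $i\ge0$.
\item[(ii)] For each $q\ge1$, the ideal generated by the $D^iY_q^\pm$, $i\ge0$, contains all monomials of sufficiently large weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Given complex values of the $\kappa_i$, form the formal power series
$$\kappa(s)=\sum_i\kappa_is^i/i!,\qquad f=\exp\int_0^s\kappa.$$
Suppose that these values belong to a zero of the ideal in (i) with $c\ne0$, or to a zero of the ideal in (ii). Then $f$ and $1/f$ solve a nontrivial linear equation with constant coefficients, so both are exponential polynomials. An entire function of exponential type without zeros is an exponential. Hence $f=e^{\kappa_0s}$, and $\kappa_i=0$ for $i\ge1$. The Nullstellensatz now gives (i).

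In (ii), $f^{(q)}=0$ forces $\kappa_0=0$ as well, so every $\kappa_i$ is nilpotent in the quotient ring. By the form of $Y_q^+$, this ring is generated by finitely many of the $\kappa_i$. It is therefore finite dimensional. Since it is graded by weight, (ii) follows.
\end{proof}

\section{Rigidity of the sphere}\label{main}
We examine the equation first at small depth and then at a fixed depth in a very large tube.

\subsection{An estimate independent of the eigenvalues}

\begin{theorem}\label{holder}
There is $\alpha=\alpha(k)\in(0,\frac14]$ with the following property. If $u$ is controlled on $T_R$, then at every point $\gamma(t)$ of depth $d\le\ell$,
\begin{equation}\label{second}
|U_{tt}(t,0)|\le Cd^{-1}(d/\ell)^\alpha .
\end{equation}
Moreover,
\begin{equation}\label{modulus}
m(R)\le m(R-\theta\ell)+C\theta^\alpha\qquad\text{for }0<\theta\le1 .
\end{equation}
\end{theorem}

\begin{proof}
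After changing the basis $(a,b)$ in its plane, we may take $t=t_0=\ii(R-d)$.

\medskip\noindent\textbf{Step 1} We compare the hypersurface with a cylinder. Use (\ref{magnify}) with $\sigma=d$. Applying $\Delta_g$ to (\ref{pde}) and normalizing the coefficients, we obtain
$$\sum_{j=1}^{k+1}c_j\Delta_G^jX=0,\qquad c_j\in\C,\quad\max_j|c_j|=1.$$
Let $v(\xi_0)=V(\xi_0,0)$ and $\beta=\nabla_{\xi'}V(0)$, and define
$$X^0=\big(v(\xi_0)+\beta\cdot\xi'\big)a+\xi_0b+\sum_j\xi_je_j,\qquad G^0=\dd X^0\cdot\dd X^0.$$

Any derivative of $\Delta_G^jX$ at $\xi=0$ is a universal holomorphic function of $\sigma$ and of a finite jet of $V$. This function is defined wherever $G(0)=I+\nabla V(0)\nabla V(0)^T$ is invertible. By (\ref{jets}), its arguments lie in a fixed compact convex subset of that domain, on which it is Lipschitz.

We pass from $X$ to $X^0$ by replacing $\sigma$ and the mixed derivatives of $V$ by zero. Since $d\le\sqrt{d/\ell}$, (\ref{jets}) gives, for every $i$,
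\begin{equation}\label{approx}
\Big|\partial_{\xi_0}^i\sum_jc_j\Delta_{G^0}^jX^0\Big|\le C\sqrt{d/\ell}\qquad\text{at }\xi=0.
\end{equation}

\noindent\textbf{Step 2} The rulings of the cylinder $X^0$ are spanned by the vectors $e_j+\beta_ja$. Their orthogonal complement has the orthonormal basis
$$b,\qquad\frac{a-\sum_j\beta_je_j}{\sqrt{1+\beta\cdot\beta}}.$$
In this basis the profile curve is $(\xi_0,\tilde v(\xi_0))$, where $\tilde v=v/\sqrt{1+\beta\cdot\beta}$. Let $s$ be its complex arc length. On functions of $\xi_0$ we have $\Delta_{G^0}=\partial_s^2$.

Put $f=\partial_s(\xi_0+\ii\tilde v)$. Then
$$\partial_s(\xi_0-\ii\tilde v)=\frac1f,\qquad \kappa:=\frac{\partial_sf}{f}=\frac{\ii\tilde v''}{(1+\tilde v'^2)^{3/2}},$$
and
$$\sum_jc_j\partial_s^{2j}(\xi_0\pm\ii\tilde v)=f^{\pm1}F^\pm.$$
Each derivative of $f^{\pm1}$ and of $\kappa$ at the origin is bounded, by (\ref{jets}). So (\ref{approx}) gives $|D^iF^\pm|\le C\sqrt{d/\ell}$ there. Apply Lemma \ref{algebra}(i) with an index for which $|c_j|=1$. The identity which it provides has finitely many terms and depends only on $k$. Hence
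$$|\partial_s\kappa(0)|\le C(d/\ell)^\alpha,\qquad\alpha=\frac1{2N}.$$

\noindent\textbf{Step 3} We have
$$\partial_s\kappa=\frac{\ii}{(1+\tilde v'^2)^2}\left(\tilde v'''-\frac{3\tilde v'\tilde v''^2}{1+\tilde v'^2}\right),\qquad|v'(0)|\le\delta,\quad|v''(0)|\le2\delta .$$
Since $\delta$ is small, Step 2 gives $|v'''(0)|\le\frac12|v''(0)|+C(d/\ell)^\alpha$. In terms of $W(d)=U_{tt}(\ii(R-d),0)$, this reads
$$|W'(d)|\le\frac{|W(d)|}{2d}+\frac{C}{d^2}\Big(\frac d\ell\Big)^\alpha,\qquad 0<d\le\ell.$$
Thus $-(d^{1/2}|W|)'\le C\ell^{-\alpha}d^{\alpha-3/2}$ almost everywhere. Integrate from $d$ to $\ell$, using $|W(\ell)|\le2\delta/\ell$ and $\alpha\le\frac14$. The result is (\ref{second}).

\medskip\noindent\textbf{Step 4} Let $E\in\mathcal B$ and write $E=\mu E_0+E'$, where $\mu=b\cdot Ea$. Then $|\mu|\le1$, $\|E'\|\le2$ and $a\cdot E'b=0$. Along $\gamma$,
$$\frac{\dd}{\dd t}(Eu)(\gamma(t))=\mu E_0^2u+E'(E_0u)+[E_0,E']u .$$
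At $t=t_0$, the first term is bounded by (\ref{second}), the second by Lemma \ref{cauchy}(ii), and the third by $4\delta$. The sum is therefore at most $Cd^{-1}(d/\ell)^\alpha$ in modulus. Integrating over depths up to $\theta\ell$ gives (\ref{modulus}).
\end{proof}

\subsection{The equation at infinity}
For $z\in Q$, put
$$w=a\cdot z-\ii\,b\cdot z,\qquad w^*=a\cdot z+\ii\,b\cdot z,\qquad y_j=e_j\cdot z,$$
so that $ww^*+y\cdot y=1$. Each level set of $w$, other than $w=0$, is a copy of $\C^{n-1}$ with coordinate $y$. The limits which arise in large tubes will be functions of $w$ alone.

\begin{theorem}\label{infinity}
Let $\chi$ be holomorphic on a disc in $\C\setminus\{0\}$, with $|w\chi'(w)|<1$. Suppose that $x=e^{\chi(w)}z$ satisfies $P(\Delta_g)x=0$ for a polynomial $P$ with $P(0)=1$. Then $\chi$ is constant.
\end{theorem}

\begin{proof}
Put $\eta=y/w$, $A=we^\chi$ and $B=e^\chi/w$. The $w$, $w^*$ and $y$ components of $x$ are
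$$x_+=A,\qquad x_-=B-A\,\eta\cdot\eta,\qquad A\eta,$$
and so $g=\dd A\,\dd B+A^2\dd\eta\cdot\dd\eta$. The bound on $\chi'$ shows that $\dd A$ and $\dd B$ do not vanish. We may therefore choose a local parameter $s$ with $A'B'=1$, where primes now denote $D=\dd/\dd s$. Set
$$h=A'/A\neq0,\qquad\kappa=A''/A'.$$
Then
\begin{equation}\label{riccati}
h'=h\kappa-h^2,\qquad\Delta_g=D^2+(n-1)hD+A^{-2}\Delta_\eta .
\end{equation}
By induction, for $j\ge1$,
$$\Delta_g^jx_+=A'\psi_j^+,\qquad\Delta_g^jx_-=\psi_j^-/A'-A'\psi_j^+\,\eta\cdot\eta,$$
where $\psi_1^\pm=\pm(\kappa+(n-1)h)$ and
\begin{align*}
\psi^+_{j+1}&=\big(D+\kappa+(n-1)h\big)(D+\kappa)\psi_j^+,\\
\psi^-_{j+1}&=\big(D-\kappa+(n-1)h\big)(D-\kappa)\psi_j^--2(n-1)h^2\psi_j^+ .
\end{align*}

Let $\mathcal A$ be the $\C$-algebra of functions of $s$ generated by $h,\kappa,\kappa',\dots$. Let $\mathcal A_p$ be the $\C[h]$-span of the monomials of weight at most $p$ in the $\kappa_i=\kappa^{(i)}$. By (\ref{riccati}), $D\mathcal A_p\subset\mathcal A_{p+1}$. The recurrences then show that
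$$\psi_j^\pm-Y^\pm_{2j-1}\in\mathcal A_{2j-2}.$$

Put $q=2\deg P+1$. The equation $\Delta_gP(\Delta_g)x=0$ at $\eta=0$ gives $Y_q^\pm\in\mathcal A_{q-1}$, and hence $D^iY_q^\pm\in\mathcal A_{q+i-1}$ for all $i$. By Lemma \ref{algebra}(ii) and homogeneity, every monomial of sufficiently large weight $p$ lies in $\mathcal A_{p-1}$. Consequently $\mathcal A$ is a finitely generated $\C[h]$-module, and all its elements are integral over $\C[h]$.

Write $P(Z)=1+\sum_{j\ge1}P_jZ^j$. Dividing $P(\Delta_g)x_+=0$ by $A'$ gives
$$1/h=-\sum_{j\ge1}P_j\psi_j^+\in\mathcal A .$$
An integral relation for $1/h$ yields $1+h\,S(h)=0$ for some polynomial $S$. Thus $h$ is constant.

It follows that $\kappa=h$ and $B=B_0-1/(h^2A)$ for a constant $B_0$. Then
$$\Delta_gx_+=nh^2x_+,\qquad\Delta_gx_-=nh^2(x_--B_0).$$
The equation for $x_+$ gives $P(nh^2)=0$, after which the equation for $x_-$ gives $P(0)B_0=0$. So $B_0=0$, and $e^{2\chi}=AB=-1/h^2$ is constant.
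\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{mainthm}
For all $n\ge2$ and $k\ge1$ there is $\varepsilon=\varepsilon(n,k)>0$ with the following property. If $u\in C^\infty(S^n)$ satisfies $|\nabla u|\le\varepsilon$, and the hypersurface $\{e^{u(z)}z:z\in S^n\}$ is of type at most $k$, then this hypersurface is a round sphere.
\end{theorem}

The proof is a continuity argument based on the next two lemmas.

\begin{lemma}\label{extension}
If $u$ is controlled on $T_R$, with $R<\infty$, then $u$ extends holomorphically to a larger tube.
\end{lemma}

This is a nonlinear version of Zerner's theorem on continuation across a noncharacteristic boundary \cite{Zerner}. We prove it in Appendix \ref{appendix}. The second lemma uses a normal families argument of the kind introduced by Zalcman \cite{Zalcman}.

\begin{lemma}\label{gap}
There is $\varepsilon_0=\varepsilon_0(n,k)\in(0,\delta)$ such that, for every $R>0$, if $u$ is controlled on $T_R$ and $m(0)\le\varepsilon_0$, then $m(R)\le\delta/2$.
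\end{lemma}

\begin{proof}
Fix $\theta$ so that the last term in (\ref{modulus}) is at most $\delta/4$. If the lemma fails, there are functions $u_\nu$, controlled on tubes $T_{R_\nu}$, with
\begin{equation}\label{contra}
m_\nu(0)\to0,\qquad m_\nu(R_\nu-\theta\ell_\nu)>\delta/4 .
\end{equation}
The three lines theorem, applied to the functions $(Eu_\nu)(\gamma(t))$, gives
$$m_\nu(R_\nu-\theta\ell_\nu)\le\delta\,\big(m_\nu(0)/\delta\big)^{\theta\ell_\nu/R_\nu}.$$
Since $\ell_\nu/R_\nu=\min(1,1/R_\nu)$, this contradicts (\ref{contra}) along any subsequence on which $R_\nu$ is bounded. So $R_\nu\to\infty$, and we may take $\ell_\nu=1$.

Put $\tau_\nu=R_\nu-\theta/2$. Let $p_\nu$ be the maximum of $|E_0u_\nu(\gamma(\ii\tau_\nu))|$ over all orthonormal pairs $(a,b)$. We claim that $p_\nu\to0$.

Composing $u_\nu$ with a real rotation, we may assume that the maximum is attained at one fixed pair. Set $\tilde u_\nu=u_\nu\circ\rho(\ii\tau_\nu)$. The frame $\rho(\ii\tau_\nu)$ multiplies $w$ by $e^{\tau_\nu}$ and $w^*$ by $e^{-\tau_\nu}$. Hence, locally uniformly on $Q$,
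$$\frac{|\rho(\ii\tau_\nu)z|^2}{\cosh2R_\nu}
=\frac{e^{2\tau_\nu}|w|^2+e^{-2\tau_\nu}|w^*|^2+2|y|^2}{2\cosh2R_\nu}\ \longrightarrow\ e^{-\theta}|w|^2 .$$
So every compact subset of $\Omega=\{z\in Q:|w|<e^{\theta/2}\}$ eventually lies in the domain of $\tilde u_\nu$.

By (\ref{ubound}) and Montel's theorem, any subsequence has a further subsequence converging to a bounded holomorphic function on $\Omega$. By Liouville's theorem on the level sets of $w$, the limit has the form $\chi(w)$ for $w\ne0$. As $E_0$ commutes with the frame and $E_0w=-\ii w$, we have $|w\chi'|\le\delta$.

Equation (\ref{pde}) is invariant under $SO(n+1,\C)$, so it holds for $\tilde u_\nu$. The numbers $1/\lambda_j$ lie in $[0,1/\lambda_*]$. We may therefore assume that the polynomials in (\ref{pde}) converge to a polynomial $P$ with $P(0)=1$, possibly of lower degree. The limiting metric is nondegenerate, so $e^{\chi(w)}z$ satisfies the hypotheses of Theorem \ref{infinity} near $w=1$. Thus $\chi$ is constant there, and $p_\nu=|E_0\tilde u_\nu(a)|\to0$ along the subsequence. This proves the claim.

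A real shift of $t$ amounts to a change of the pair $(a,b)$. So (\ref{ubound}) gives $|u_\nu|\le\pi(m_\nu(0)+p_\nu)$ on the boundary of $T_{\tau_\nu}$, and hence inside it. Lemma \ref{cauchy}(i), applied in that tube, yields
$$m_\nu(R_\nu-\theta)\le\frac{2\pi}{\theta}\big(m_\nu(0)+p_\nu\big)\to0,$$
contrary to (\ref{contra}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
After a dilation, $u$ vanishes somewhere, so $|u|\le\pi\varepsilon$. The vector $x_0$ in (\ref{type}) is the centroid of the hypersurface, and is therefore $O(\varepsilon)$. It follows that the angle between the normal and $x-x_0$ is $O(\varepsilon)$. Radial projection from $x_0$ is then a covering of $S^n$, hence a diffeomorphism.

For a radial graph, $|\nabla u|$ is the tangent of the angle between the normal and the radius vector. So, after moving the origin to $x_0$ and dilating again, we may assume that $u$ is admissible and $m(0)\le\varepsilon_0$.

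Let $R_*$ be the supremum of the $R$ for which $u$ is controlled on $T_R$. It is positive, because $u$ is analytic and $\varepsilon_0<\delta$. Suppose that $R_*$ is finite. Then $u$ is controlled on $T_{R_*}$, and $m(R_*)\le\delta/2$ by Lemma \ref{gap}. By Lemma \ref{extension} and continuity, $u$ is controlled on a larger tube, which is a contradiction.

Thus $R_*=\infty$. By (\ref{ubound}), each function $u(\gamma(t))$ is bounded and entire. Hence $u$ is constant on every great circle, and the hypersurface is a round sphere.
\end{proof}

\section{Two applications}\label{applications}

\subsection{Convex hypersurfaces}
For convex hypersurfaces, no hypothesis on derivatives is needed.

\begin{corollary}
Let $K\subset\R^{n+1}$ be a smooth convex body which contains a ball of radius $r_1$ and lies in the concentric ball of radius $r_2$. If $r_2/r_1\le\sqrt{1+\varepsilon(n,k)^2}$ and $\partial K$ is of type at most $k$, then $K$ is a ball.
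\end{corollary}

\begin{proof}
Write $\partial K$ as a radial graph about the common centre. Each tangent hyperplane is at distance at least $r_1$ from the centre. So the cosine of the angle between the normal and the radius vector is at least $r_1/r_2$. Hence $|\nabla u|^2\le r_2^2/r_1^2-1$, and Theorem \ref{mainthm} applies.
\end{proof}

\subsection{Deformations of the sphere}

\begin{corollary}
Let $x^{(t)}:S^n\to\R^{n+1}$, $0\le t\le1$, be smooth immersions of type at most $k$ which depend continuously on $t$ in the $C^1$ topology. If $x^{(0)}$ parametrizes a round sphere, then so does every $x^{(t)}$.
\end{corollary}

\begin{proof}
The set of $t$ for which $x^{(t)}$ parametrizes a round sphere is closed. It is open by Theorem \ref{mainthm}, since an immersion which is $C^1$ close to a parametrization of a round sphere is a radial graph with small gradient.
\end{proof}

The eigenvalues need not depend continuously on $t$, or even remain bounded. In particular, none of the infinitesimal deformations in the motivating example comes from a deformation of bounded type.

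\section{Conclusion}
We have shown that Chen's conjecture holds in a $C^1$ neighbourhood of the round sphere whose size depends only on the dimension and the type. The independence from the eigenvalues comes from Lemma \ref{algebra}(i), in which the coefficients of the equation are treated as variables. Codimension one enters through the two reductions to plane curves, in Theorems \ref{holder} and \ref{infinity}.

The argument does not give an explicit value of $\varepsilon(n,k)$, nor a value independent of $k$. Far from the sphere, the holomorphic continuation may meet points at which the metric degenerates or the graph becomes vertical. A proof of the full conjecture along these lines would have to pass through such points.

\appendix
\section{Appendix}\label{appendix}
We use the Cauchy--Kovalevskaya theorem in the following uniform form, which is given by the method of majorants \cite{John}. Consider an equation $\partial_{\xi_0}^{p}V=\Phi$, where $\Phi$ depends on parameters, on $\xi$, and on the other derivatives of $V$ of order at most $p$. Suppose that $\Phi$ is holomorphic near a compact set $\mathcal K$. Then there is $c=c(\Phi,\mathcal K)>0$ with the following property. If Cauchy data on $\xi_0=0$ are holomorphic for $|\xi'|\le1$, and the arguments of $\Phi$ which they determine lie in $\mathcal K$, then there is a unique holomorphic solution on $|\xi|<c$.

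\begin{proof}[Proof of Lemma \ref{extension}]
Here $u$ and the eigenvalues are fixed. Take a boundary point $z_*=\gamma(\ii R)$. Use (\ref{magnify}) with $t_0=\ii(R-d)$ and $\sigma=Ld$, where $L\ge1$ will be chosen first and then $d$. Equation (\ref{pde}) becomes
$$\prod_{j=1}^k\big(\Delta_G+\sigma^2e^{2U_0}\lambda_j\big)(X+a/\sigma)=0 .$$
The term $a/\sigma$ contributes a multiple of $\sigma^{2k-1}$, so this equation is holomorphic in $\sigma$ at $0$.

By (\ref{principal}), its normal component is linear in $\partial_{\xi_0}^{2k}V$, with coefficient $e^{\sigma V}(G^{00})^k$. Since $\delta$ is small, $G$ is invertible and this coefficient is nonzero on the compact set $\mathcal K$ defined by
$$|\sigma|\le\tfrac14,\quad|U_0|\le1,\quad|\xi|\le1,\quad|V|\le1,\quad|\partial_iV|\le2\delta,\quad|\partial^qV|\le1\ \ (2\le q\le2k).$$
We thus obtain an equation $\partial_{\xi_0}^{2k}V=\Phi$ as above, with parameters $\sigma$ and $U_0$. Its constant $c$ is independent of $L$ and $d$. Fix $L>1/c$.

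For small $d$ we have $Ld<\sqrt{d\ell}/8$. The Cauchy data of $V$ are then holomorphic for $|\xi'|\le1$, and $V$ and its first derivatives satisfy the bounds defining $\mathcal K$. As $d\to0$, the derivatives of orders $2,\dots,2k$ tend to zero uniformly on $\xi_0=0$, $|\xi'|\le1$:
\begin{itemize}
\item[-] for mixed derivatives, this follows from (\ref{jets});
\item[-] for pure $\xi_0$-derivatives at $\xi'=0$, it follows from (\ref{second}) and Cauchy's estimate on $|t-t_0|\le d/2$;
\item[-] the variation in $\xi'$ of a pure $\xi_0$-derivative is bounded by mixed derivatives.
\end{itemize}
So for small $d$ the data lie in $\mathcal K$, and there is a solution on $|\xi|<c$. By uniqueness it agrees with $V$ near the origin.

This ball contains the segment from $0$ to $(\ii/L,0)$. The end point corresponds to $z_*$, and the rest of the segment lies over $T_R$. By the identity theorem, the solution agrees with $V$ near each of these other points. Since the boundary of $T_R$ is smooth, $z_*$ has arbitrarily small neighbourhoods whose intersection with $T_R$ is connected. We have therefore extended $u$ across $z_*$.

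The boundary is compact and smooth, so these local extensions, after shrinking, agree on their overlaps. They define an extension of $u$ to a neighbourhood of $\overline{T_R}$, and such a neighbourhood contains a larger tube.
\end{proof}

\end{document}
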